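\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sharp drift conditions with measure data]{Sharp drift conditions for nonlinear drift-diffusion equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t-\Delta u^m+\nabla\cdot(uV)=\mu$ with a finite nonnegative measure $\mu$ and a drift $V\in L^{q_2}_tL^{q_1}_x$ whose divergence is unrestricted. For $a=1+d(m-1)>0$, weak solutions exist if $d/q_1<a\min\{1-1/q_2,1/m\}$, and they may fail to exist under the reverse inequality. This region extends beyond the $L^1$-scaling line and involves no upper bound on $m$. For $q_1,q_2\ge2$ we also settle the case of equality: solutions exist, with the single exception of $m=1$, $V\in L^\infty_tL^d_x$. Finally, we extend the known estimate of $\nabla u^{m/2}$ to the scaling line.
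\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{PME}
u_t-\Delta u^m+\nabla\cdot(uV)=\mu\quad\text{in }\Omega_T=\Omega\times(0,T),\qquad u=0\quad\text{on }\partial\Omega\times(0,T),
\end{equation}
where $m>0$ and $\Omega\subset\R^d$, $d\ge2$, is a bounded domain. Here $\mu$ is a finite nonnegative measure on $\Omega\times[0,T)$, and its part on $\{t=0\}$ is the initial datum. We write $L^{q_1,q_2}_{x,t}=L^{q_2}(0,T;L^{q_1}(\Omega))$, denote conjugate exponents by a prime, and put
\[
a:=1+d(m-1).
\]
Thus $a>0$ means $m>1-\frac1d$. Our aim is to determine the exponents for which \eqref{PME} has a weak solution for every $V\in L^{q_1,q_2}_{x,t}$ and every $\mu$. The mass-preserving scaling singles out the line
\begin{equation}\label{line}
\frac d{q_1}+\frac{a+1}{q_2}=a.
\end{equation}

For $V=0$, the theory with measure data is due to Lukkari \cite{Luk10,Luk12} and to B\"ogelein, Duzaar and Gianazza \cite{BDG13,BDG15}. For problems without a source and with initial data of finite entropy, Hwang, Kang and Kim \cite{HKK01,HKK02,HKKF} allow drifts on part of the line \eqref{line}.

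The closest earlier work is that of Hwang, Kang, Kim and Park \cite[Theorem~1.4]{HKKP}. For $1-\frac1d<m\le2$ they construct weak solutions of \eqref{PME} with $\nabla u^{m/2}\in L^\alpha$ for all $\alpha<2$. They assume that $q_2\ge2$, that $q_1>\frac{md}{a+1-m}$ (with equality allowed if $m=2$), and that the left side of \eqref{line} is strictly less than $a$. On the line itself they reach one point, $(\frac2{m-1},2)$, when $m\ge1$. For $m=1$ they conjecture that no other point of the line can be added \cite[Remark~1.5]{HKKP}.

In the linear case, more is known about the associated stochastic equation in $\R^d$. Krylov \cite{Kr} discovered that weak existence holds under the supercritical condition $\frac d{q_1}+\frac1{q_2}\le1$, with the order of integration reversed if $q_1<q_2$. Butkovsky and Gallay \cite{BuG} treat the strict inequality in $L^{q_1,q_2}_{x,t}$. Both papers give counterexamples beyond this threshold, so for $m=1$ the location of the threshold is theirs. At the endpoint $L^\infty_tL^d_x$, divergence-free drifts admit weak solutions \cite{RZ}, though not always strong ones \cite{LZ}. We know of no earlier counterexample to weak existence at that endpoint.

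We find the threshold for every $m$. To see where it comes from, note that holding a unit mass in a ball of radius $r$ takes a drift of size $r^{-a}$. The flux $\iint u|V|$ then reaches size one only after a time $r^a$, which is much longer than the diffusive time $r^{a+1}$. For $m>1$ there is a second obstruction, in which a small mass is held for a time of order one.

Our exponents allow $V\notin L^2$, and then truncated energy estimates are not available. We test the equation instead with the Kantorovich potential of one minimizing movement in the sense of \cite{JKO}. This function is Lipschitz, so it can be paired with an integrable flux. McCann's displacement convexity \cite{McC}, used in the spirit of the flow interchange of \cite{MMS}, then gives $u^{m/2}$ slightly more than half a derivative in $L^2$. Half a derivative is what is needed to control the error made in linearizing $u^m$, as in Bony's paralinearization \cite{Bony}, and this yields $\nabla u^m\in L^1$. The borderline cases use weighted versions of the dyadic level estimates of Boccardo and Gallou\"et \cite{BG}.

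The results are stated in Section~\ref{S:main} and the tools are collected in Section~\ref{S:prelim}. Section~\ref{S:apriori} contains the a priori estimates, Section~\ref{S:exist} the construction of solutions, and Section~\ref{S:sharp} the counterexamples.

\subsection{Main results}\label{S:main}

Solutions, drifts and measures are extended by zero outside $\Omega$ and for $t<0$. The following is \cite[Definition~1.1]{HKKP} with the lateral condition made explicit.

\begin{definition}\label{D:WS}
A function $u\ge0$ is a weak solution of \eqref{PME} if $u,\,uV\in L^1(\Omega_T)$, $u^m\in L^1(0,T;W^{1,1}(\R^d))$, and
\[
\iint_{\Omega_T}\{-u\varphi_t+\nabla u^m\cdot\nabla\varphi-uV\cdot\nabla\varphi\}\,dxdt=\int\varphi\,d\mu
\]
for all $\varphi\in C^\infty(\overline\Omega\times[0,T])$ that vanish on $\partial\Omega\times(0,T)$ and at $t=T$.
\end{definition}

It is enough to verify the identity for $\varphi\in C_c^\infty(\Omega\times[0,T))$. Indeed, one may replace $\varphi$ by $\varphi\chi(\varphi/\varepsilon)$, with $\chi=0$ near $0$ and $\chi=1$ outside $[-1,1]$, and let $\varepsilon\to0$. Compactly supported Lipschitz test functions are admissible by mollification.

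\begin{theorem}[Existence]\label{T:exist}
Let $m>1-\frac1d$, $q_1,q_2\in[1,\infty]$ and $V\in L^{q_1,q_2}_{x,t}$. Assume either
\begin{equation}\label{strict}
\frac d{q_1}<a\min\Big\{1-\frac1{q_2},\ \frac1m\Big\},
\end{equation}
or
\begin{equation}\label{equal}
\frac d{q_1}=a\min\Big\{1-\frac1{q_2},\ \frac1m\Big\},\qquad q_1,q_2\ge2,\qquad (m,q_1,q_2)\ne(1,d,\infty).
\end{equation}
Then \eqref{PME} has a weak solution for every $\mu$. It satisfies $\iint(|\nabla u^m|+u|V|)\le C$, where $C$ depends only on $d,m,q_1,q_2,T$, $\operatorname{diam}\Omega$, the mass of $\mu$ and the norm of $V$.
\end{theorem}

\begin{theorem}[Gradient estimate up to the scaling line]\label{T:energy}
Let $1-\frac1d<m\le2$ and $V\in L^{q_1,q_2}_{x,t}$, where
\begin{equation}\label{crit}
\frac d{q_1}+\frac{a+1}{q_2}\le a,\qquad q_2\ge2,\qquad q_1\ge\frac{md}{a+1-m}.
\end{equation}
Assume that the last inequality is strict if $m=1$, or if $d=2$ and $m<2$. Then Theorem~\ref{T:exist} applies, and the solution constructed there satisfies
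\begin{equation}\label{dyadic}
\sup_{k\in2^{\mathbb Z}}\iint_{\{k<u<2k\}}|\nabla u^{m/2}|^2\le C,
\end{equation}
with $C$ depending on the same quantities. If $\partial\Omega$ is Lipschitz, then also $\iint|\nabla u^{m/2}|^\alpha\le C'$ for every $\alpha\in(0,2)$, where $C'$ depends in addition on $\alpha$ and $\Omega$.
\end{theorem}

\begin{theorem}[Nonexistence]\label{T:non}
Let $\partial\Omega$ be smooth, $m>0$ and $q_1,q_2\in[1,\infty]$. In each of the following cases there are $V\in L^{q_1,q_2}_{x,t}$ and a finite nonnegative measure $\mu$ on $\Omega_T$ for which \eqref{PME} has no weak solution:
\begin{enumerate}[(i)]
\item $m\ge1-\frac1d$ and $\frac d{q_1}>a\min\{1-\frac1{q_2},\frac1m\}$;
\item $m<1-\frac1d$, in which case $V$ can be taken bounded;
\item $(m,q_1,q_2)=(1,d,\infty)$.
\end{enumerate}
\end{theorem}

Every pair admitted in \cite[Theorem~1.4]{HKKP} has $q_1,q_2\ge2$. In that range, Theorems~\ref{T:exist} and~\ref{T:non} give a complete answer.

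\begin{corollary}
Let $\partial\Omega$ be smooth, $m>1-\frac1d$ and $q_1,q_2\in[2,\infty]$. Problem \eqref{PME} has a weak solution for all $V\in L^{q_1,q_2}_{x,t}$ and all $\mu$ if and only if
\[
\frac d{q_1}\le a\min\Big\{1-\frac1{q_2},\ \frac1m\Big\}\qquad\text{and}\qquad(m,q_1,q_2)\neq(1,d,\infty).
\]
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For $m<1$, Theorem~\ref{T:energy} covers the whole line \eqref{line}, including $(d/a,\infty)$, with no smallness condition. For $m=1$ it covers every point except $(d,\infty)$. The conjecture in \cite[Remark~1.5]{HKKP} is therefore true at $(d,\infty)$ and false at all the other points in question.
\item For $V\in L^q(\Omega_T)$, the scaling line gives the exponent $q=(dm+2)/a$. The threshold for existence is $q=(dm+1)/a$.
\item Theorem~\ref{T:energy} includes all exponents of \cite[Theorem~1.4]{HKKP}. That paper states no boundary regularity. We use the Lipschitz condition only to sum \eqref{dyadic} over small $k$.
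\item Two borderline cases remain undecided: equality in \eqref{strict} with $\min\{q_1,q_2\}<2$, and $m=1-\frac1d$ with $q_1=\infty$.
\end{enumerate}
\end{remark}

\subsection{Preliminaries}\label{S:prelim}

We fix $R$ with $\Omega\subset B_R$ and let $M$ be the mass of $\mu$. Unless a domain is indicated, $\iint$ and $\|\cdot\|_p$ refer to $\R^d\times(0,T)$. We write $\delta_zf=f(\cdot+z)-f$ for spatial differences. Let
\[
H(s)=\frac{s^m-s}{m-1}\quad(H(s)=s\log s\text{ if }m=1),\qquad \cB(s,k)=H(s)-H(k)-H'(k)(s-k).
\]
Since $\cB$ is homogeneous of degree $m$, inspection of $\cB(s,1)$ near $s=0,1,\infty$ gives
\begin{equation}\label{breg}
\cB(s,k)\ge c\,(s^{m/2}-k^{m/2})^2,\qquad\text{and}\qquad \cB(s,k)\le C(s^{m/2}-k^{m/2})^2\quad\text{if }m>1.
\end{equation}

The first lemma is McCann's displacement convexity in differential form.

\begin{lemma}\label{L:McC}
Let $\Xi$ be convex on $\R^d$ with $\nabla\Xi-x$ bounded. Suppose that $\nabla\Xi$ pushes $f\,dx$ forward to $g\,dx$, where $0\le f,g\in L^1$. Let $J$ be the determinant of the pointwise Hessian of $\Xi$. Then $f=g(\nabla\Xi)J$ a.e.\ on $\{f>0\}$, and
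\begin{equation}\label{amgm}
\int\nabla w\cdot(x-\nabla\Xi)\ge d\int w\,(J^{1/d}-1)\qquad\text{for }0\le w\in W^{1,1}(\R^d).
\end{equation}
If $m\ge1-\frac1d$, $f$ and $g$ are bounded with compact support, and $f^m\in W^{1,1}$, then
\begin{equation}\label{tangent}
\int H(f)-\int H(g)\le\int\nabla f^m\cdot(x-\nabla\Xi).
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian equation is \cite[Theorem~4.4]{McC}. The measure $\Delta\Xi$ dominates its absolutely continuous part, which is at least $dJ^{1/d}$. This gives \eqref{amgm} for smooth $w$, and then in general by Fatou's lemma. Next, $\int H(g)=\int_{\{f>0\}}JH(f/J)$ and
\[
JH(f/J)-H(f)=f^m\,\frac{J^{1-m}-1}{m-1}\ge-d\,f^m(J^{1/d}-1),
\]
because the middle quotient ($-\log J$ if $m=1$) is a convex function of $J^{1/d}$. Now apply \eqref{amgm} with $w=f^m$.
\end{proof}

\begin{lemma}\label{L:ext}
Let $\partial\Omega$ be smooth, let $V$ vanish near $\partial\Omega$, and let $u$ be a weak solution. There is a measure $\nu\ge0$ on $\partial\Omega\times[0,T)$ such that, with $\sigma=\mu-\nu$,
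\begin{equation}\label{whole}
u_t-\Delta u^m+\nabla\cdot(uV)=\sigma\qquad\text{in }\R^d\times(-\infty,T).
\end{equation}
Moreover, $\int u(t)+\nu(\partial\Omega\times[0,t])=\mu(\Omega\times[0,t])$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Let $-\Delta g=1$ in $\Omega$ with $g=0$ on $\partial\Omega$. Put $\chi_\varepsilon=\chi(g/\varepsilon)$, where $\chi$ is smooth and concave, $\chi(0)=0$, and $\chi=1$ on $[1,\infty)$. Then $\Delta\chi_\varepsilon\le0$. For $0\le\varphi\in C_c^\infty(\R^d\times(-\infty,T))$, integration by parts and Poincar\'e's inequality in a boundary strip give
\[
\iint_{\Omega_T}\varphi\,\nabla u^m\cdot\nabla\chi_\varepsilon\ge-\iint_{\Omega_T} u^m|\nabla\varphi||\nabla\chi_\varepsilon|\ge-C\iint_{\{0<g<C\varepsilon\}}|\nabla u^m|\longrightarrow0.
\]
Testing with $\varphi\chi_\varepsilon$ therefore shows that the left side of \eqref{whole} is at most $\mu$. The difference is a nonnegative measure that vanishes off $\partial\Omega\times[0,T)$. Integrating \eqref{whole} gives the mass identity.
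\end{proof}

Suppose that $\partial\Omega$ is smooth and $V,\mu\in C_c^\infty(\Omega_T)$. With initial and lateral data $\varepsilon>0$, the maximum principle gives $\varepsilon e^{-Ct}\le u\le C$, so the problem has a classical solution \cite[Chapter~V]{LSU}. As $\varepsilon\downarrow0$, these solutions decrease to a bounded weak solution with $u^m\in L^2(0,T;H^1_0(\Omega))$. We call it the \emph{regular solution}. It may be tested with Lipschitz functions of $u^m$, by the usual chain rule for $\partial_tu\in L^2(0,T;H^{-1})$; see \cite{AL}.

\section{A priori estimates}\label{S:apriori}

Throughout this section $m>1-\frac1d$. Constants may depend on $d,m,R,T,M$ and on the exponents involved, but not on the smoothness of the data or of $\partial\Omega$.

\subsection{A Lipschitz test function}

Fix $h\in(0,1]$ and $\theta\in(0,\frac1d]$; note that $\theta<m$. Let $\mathcal P$ be the set of $0\le u\in L^1(\R^d)$ supported in $\overline B_R$ with $\int u\le M$. For $0\le\phi\in C_c(\R^d)$ and $u\in\mathcal P$, define
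\[
Q\phi(x)=\min_y\Big\{\phi(y)+\frac{|x-y|^2}{2h^2}\Big\},\qquad
\Phi(u)=\sup_\phi\Big\{\int u\,Q\phi-\frac\theta{1+\theta}\int\phi^{1+1/\theta}\Big\}.
\]
This is the dual form of one step of the scheme in \cite{JKO} for the energy $\frac1{1+\theta}\int\rho^{1+\theta}$. Clearly $\Phi\ge0$ and $\Phi(0)=0$.

\begin{lemma}\label{L:static}
The supremum is attained at a unique $\phi$, which depends continuously on $u\in\mathcal P$. Put $\psi=Q\phi$, $\rho=\phi^{1/\theta}$ and $X=x-h^2\nabla\psi$. With $L=C(d,\theta,M)h^{-d\theta}$, the following hold.
\begin{enumerate}[(i)]
\item We have $0\le\psi\le\phi\le L$. Both $\psi$ and $\phi$ have Lipschitz constant at most $\sqrt{2L}/h$, and $\phi=0$ outside $B_{R+h\sqrt{2L}}$.
\item The map $X$ is the gradient of a convex function and pushes $u$ forward to $\rho$. Also, $\nabla\psi=\nabla\phi\circ X$ a.e.\ on $\{u>0\}$.
\item If $u$ is bounded and $u^m\in W^{1,1}$, then
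\[
h^{-2}\int(u^{m/2}-\rho^{m/2})^2+\int\rho^{m-\theta}|\nabla\phi|^2\le C\int\nabla u^m\cdot\nabla\psi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given a competitor $\phi$ with nonnegative value, set
\[
\tilde\phi(y)=\max_{|x|\le R}\Big(Q\phi(x)-\frac{|x-y|^2}{2h^2}\Big)_+ .
\]
Then $\tilde\phi\le\phi$ and $Q\tilde\phi\ge Q\phi$ on $\overline B_R$, so $\tilde\phi$ does at least as well as $\phi$. The function $\tilde\phi+|y|^2/2h^2$ is convex. If $l=\max\tilde\phi$, then $\tilde\phi\ge l-|y-x_0|^2/2h^2$ for some $x_0$. Since the value is nonnegative, $Ml\ge c\,l^{1+1/\theta}(h^2l)^{d/2}$, and hence $l\le L$. The Lipschitz bound and the bound on the support follow from the formula for $\tilde\phi$.

The Arzel\`a--Ascoli theorem now gives a maximizer $\phi$ with these properties. It is unique because the functional is strictly concave. Uniqueness and compactness give continuity in $u$.

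The function $|x|^2/2-h^2\psi$ is convex. For a.e.\ $x$, the minimum defining $\psi(x)$ is attained only at $X(x)$, and $|x-X(x)|^2\le2h^2L$. This completes (i).

For (ii) we follow Gangbo \cite{Ga}. Let $\zeta\in C_c(\R^d)$. Since $Q$ is monotone, the function
\[
\varepsilon\mapsto\int u\,Q(\phi+\varepsilon\zeta)-\frac\theta{1+\theta}\int(\phi+\varepsilon\zeta)_+^{1+1/\theta}
\]
is maximal at $\varepsilon=0$. Differentiating gives $\int u\,\zeta(X)=\int\rho\,\zeta$. In particular, $\phi$ is differentiable at $X(x)$ for $u$-a.e.\ $x$, and minimality gives $\nabla\phi(X)=(x-X)/h^2=\nabla\psi$.

It follows that $y+h^2\nabla\phi(y)$, which is the gradient of a convex function, pushes $\rho$ forward to $u$. As $\rho^m$ is Lipschitz, we can apply \eqref{tangent} in both directions:
\[
\frac{mh^2}\theta\int\rho^{m-\theta}|\nabla\phi|^2=h^2\int\nabla\rho^m\cdot\nabla\phi\le\int H(u)-\int H(\rho)\le h^2\int\nabla u^m\cdot\nabla\psi .
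\]
Finally, $\phi(X)\le\psi\le\phi$. Thus $\rho\ge\rho(X)>0$ a.e.\ on $\{u>0\}$, and
\[
\int_{\{\rho>0\}} H'(\rho)(u-\rho)=\int u\,\big[H'(\rho)-H'(\rho(X))\big]\ge0.
\]
Hence $\int_{\{\rho>0\}}\cB(u,\rho)\le\int H(u)-\int H(\rho)$, and (iii) follows from \eqref{breg}.
\end{proof}

\begin{lemma}\label{L:dyn}
Let $u(t)\in\mathcal P$ for a.e.\ $t$, $0\le w\in L^1_tW^{1,1}_x$ and $F\in L^1$, and let $\sigma$ be a finite measure. Suppose that they all vanish for $t<0$, and that $u_t-\Delta w+\nabla\cdot F=\sigma$ in $\R^d\times(-\infty,T)$. If $\psi(t)$ is associated with $u(t)$, then
\begin{equation}\label{dyn}
\iint\nabla w\cdot\nabla\psi\le\iint F\cdot\nabla\psi+L\|\sigma\|.
\end{equation}
Moreover,
\begin{equation}\label{ABP}
\iint w\,u^{1/d}\le C(d,M)\big(\|w\|_1+\|F\|_1+\|\sigma\|\big).
\end{equation}
\end{lemma}

Inequality \eqref{ABP} is an estimate of Aleksandrov--Krylov type; compare \cite{BKR,Kr,Se}.

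\begin{proof}
Using $\phi(t)$ as a competitor for $u(t-\varepsilon)$, we get for a.e.\ $t$
\begin{align*}
\Phi(u(t))-\Phi(u(t-\varepsilon))&\le\int\psi(t)\,\big(u(t)-u(t-\varepsilon)\big)\\
&\le\int_{t-\varepsilon}^t\!\int(F-\nabla w)(t')\cdot\nabla\psi(t)\,dxdt'+L|\sigma|\big(\R^d\times[t-\varepsilon,t]\big).
\end{align*}
The integral of the left side over $(0,T)$ equals $\int_{T-\varepsilon}^T\Phi(u)\,dt\ge0$. Divide by $\varepsilon$ and let $\varepsilon\to0$ to obtain \eqref{dyn}. For \eqref{ABP}, take $h=1$ and $\theta=\frac1d$. The Jacobian $J$ of $X$ satisfies $J\ge u/\max\rho\ge cu$. It remains to combine \eqref{amgm} with \eqref{dyn}.
\end{proof}

\subsection{Fractional estimates}

From now on we write $U=u^{m/2}$.

\begin{proposition}\label{P:frac}
Let $u$ be a regular solution.
\begin{enumerate}[(i)]
\item For every $s\in(0,\frac12)$, we have $\|U\|^2_{L^2_tH^s_x}+\iint u^{m+1/d}\le C(1+\|uV\|_1)$.
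\item Suppose that, for some $p\in(1,2)$,
\begin{equation}\label{Kp}
\|(1+u)^pV\|_p\le K.
\end{equation}
Then $\|U\|_{L^2_tH^s_x}\le C(K)$ for some $s=s(d,m,p)\in(\frac12,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:ext}, we may use Lemma~\ref{L:dyn} with $w=u^m$, $F=uV$ and $\|\sigma\|\le2M$. The bound for $\iint u^{m+1/d}$ follows from \eqref{ABP} after absorbing $\|u^m\|_1$.

Put $D_h=\iint\nabla u^m\cdot\nabla\psi$. By \eqref{dyn},
\begin{equation}\label{Dh}
D_h\le\iint u|V||\nabla\psi|+2ML\le Ch^{-1-d\theta}(1+\|uV\|_1).
\end{equation}
Decompose
\[
U=(U-\rho^{m/2})+\min\{\rho^{m/2},h\}+(\rho^{m/2}-h)_+ .
\]
The second term is at most $h$ and is supported in a fixed ball. The squared gradient of the third is at most $Ch^{-2\theta/m}\rho^{m-\theta}|\nabla\phi|^2$. So Lemma~\ref{L:static}(iii) gives
\begin{equation}\label{transl}
\|\delta_zU\|_2^2\le Ch^2\big(1+h^{-2\theta/m}D_h\big)\qquad\text{for }|z|=h\le1.
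\end{equation}
Since $U$ is supported in $B_R$, finitely many unit translations also control $\|U\|_2$. Taking $\theta$ small in \eqref{Dh} and \eqref{transl} proves (i).

For (ii), let $\delta=\min\{a,\frac1m\}$. We claim that
\begin{equation}\label{fisher}
\iint\rho|\nabla\phi|^2\le Ch^{\delta-2-2d\theta}.
\end{equation}
We know that $\iint\rho^{m-\theta}|\nabla\phi|^2\le Ch^{-1-d\theta}$, and we have $\rho=\rho^{m-\theta}\rho^{1-m}\phi$ with $\phi\le Ch^{-d\theta}$. If $m\le1$, then $\rho\le Ch^{-d}$ gives $\rho^{1-m}\le Ch^{a-1}$, and \eqref{fisher} follows. If $m>1$, use $\rho^{1-m}\le h^{1/m-1}$ where $\rho>h^{1/m}$, and use $|\nabla\phi|\le Ch^{-1-d\theta}$ on the rest of the support of $\phi$.

Since $p'>2$, Lemma~\ref{L:static}(i)--(ii) and \eqref{fisher} yield
\[
\iint u|\nabla\psi|^{p'}=\iint\rho|\nabla\phi|^{p'}\le Ch^{\delta-p'(1+d\theta)}.
\]
As $\iint u|V|^p\le K^p$, H\"older's inequality improves \eqref{Dh} to $D_h\le Ch^{-1-d\theta+\delta/p'}$. For small $\theta$, \eqref{transl} then gives $\|\delta_zU\|_2^2\le C|z|^{1+\delta/(2p')}$ for $|z|\le1$. This proves (ii).
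\end{proof}

\begin{lemma}\label{L:close}
Under \eqref{strict}, regular solutions satisfy \eqref{Kp}, with $p$ depending only on $d,m,q_1,q_2$, and with $K$ depending on $V$ only through $\|V\|_{L^{q_1,q_2}_{x,t}}$.
\end{lemma}

\begin{proof}
Let $r=\frac{md}{d-2s}$ with $s<\frac12$. Proposition~\ref{P:frac}(i) and the Sobolev embedding give
\[
\int_0^T\|u(t)\|_{L^r}^m\,dt\le C(1+\|uV\|_1).
\]
As $s\to\frac12$, we have $r'\to md/a$. By \eqref{strict}, we can thus choose $s$ so that $\lambda=r'/q_1$ satisfies $\lambda<1$ and $\lambda q_2'<m$. Interpolation with $\int u(t)\le M$ gives
\begin{equation}\label{dual}
\|u\|_{L^{q_1',q_2'}_{x,t}}\le C(1+\|uV\|_1)^{\lambda/m}.
\end{equation}
Since $\lambda/m<1$, H\"older's inequality now bounds $\|uV\|_1$. Condition \eqref{strict} is open in $(1/q_1,1/q_2)$, and \eqref{dual} holds for each pair that satisfies it. Hence $u$ is bounded in a mixed space with exponents slightly larger than $(q_1',q_2')$. This gives \eqref{Kp} for $p$ close to $1$.
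\end{proof}

\subsection{Integrability of the gradient}

The next result does not require a regular solution.

\begin{proposition}\label{P:grad}
Let $u$ solve \eqref{whole} in distributions, where $u(t)\in\mathcal P$ for a.e.\ $t$, $u=0$ for $t<0$, and $\sigma$ is a finite signed measure. Assume \eqref{Kp} and $U\in L^2_tH^s_x$ for some $s\in(\frac12,1)$. Then $\nabla u^m\in L^1$, with a bound in terms of $K$, $\|\sigma\|$ and $\|U\|_{L^2_tH^s_x}$.
\end{proposition}

\begin{proof}
Put $F=uV$ and $B=B_{R+1}$. Let $P_0,P_1,\dots$ be the Littlewood--Paley projections in $x$. It suffices to show that $\sum_{j\ge1}\nabla P_ju^m$ converges in $L^1(B\times(0,T))$.

Fix $j\ge1$ and put $h=2^{-j}$. Let $\eta=c(1+|x|^2)^{-d-2}$ have integral one, and let $\eta_h=h^{-d}\eta(\cdot/h)$. The kernel $\Gamma_j(\cdot,\tau)$ of $P_je^{\tau\Delta}$ has mean zero and satisfies
\begin{equation}\label{kernel}
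|D_x^l\Gamma_j(x,\tau)|\le C_l\,h^{-l}e^{-c\tau/h^2}\eta_h(x)\qquad(\tau\ge0).
\end{equation}
Define
\[
\bar u=\eta_h*u,\qquad\tilde u=\max\{\bar u,h^{2/m}\},\qquad\kappa=m\tilde u^{m-1}.
\]
For fixed $j$, the function $\kappa$ is bounded above and below by positive constants. The error in linearizing $u^m$ at $\tilde u(y,t)$ is
\[
W(x,y,t)=u^m(x,t)-\tilde u^m(y,t)-\kappa(y,t)\big(u(x,t)-\tilde u(y,t)\big)=(m-1)\,\cB\big(u(x,t),\tilde u(y,t)\big).
\]
We use the measure $d\pi=\eta_h(y-x)\,dxdydt$ on $\R^d\times B\times(0,T)$. If $m=1$, then $W=0$ and $\kappa=1$, and Steps~1 and~3 are not needed.

\smallskip\noindent\emph{Step 1: the linearization error.} We claim that
\begin{equation}\label{gap}
\int\cB\big(u(x,t),\tilde u(y,t)\big)\,d\pi\le Ch^{2s}.
\end{equation}
Fix $(y,t)$ and let $\mathbb E$ denote the average against $\eta_h(y-x)\,dx$. With $G=\mathbb EH(u)-H(\bar u)$, we have $\mathbb E\cB(u,k)=G+\cB(\bar u,k)$ for every constant $k$. Moreover, $\cB(\bar u,\tilde u)\le\cB(0,h^{2/m})=h^2$. So it suffices to prove that $\int G\,dy\le Ch^{2s}[U(t)]_{H^s}^2$.

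If $m>1$, take $k=u(y)$ and use \eqref{breg}. This gives $G\le C\,\mathbb E|U-U(y)|^2$, which implies the required bound.

If $m<1$, put $r=2/m>2$, so that $(1-m)G=(\mathbb EU^r)^{2/r}-\mathbb EU^2$. The second derivative of $\frac12\|\cdot\|_{L^r}^2$ in a direction $g$ is at most $(r-1)\|g\|_{L^r}^2$. Expanding both terms about the constant $U(y)$, we obtain
\[
G\le C\big(\mathbb E|U-U(y)|^r\big)^{2/r}.
\]
By scaling, we may take $h=1$. Since $m>1-\frac1d$, the space $H^s$ embeds in $L^r$ on unit cubes. Summing over a partition into unit cubes $q$ with centers $x_q$ gives
\[
G\le C\sum_q\eta(y-x_q)^m\Big([U]^2_{H^s(q)}+\int_q|U(x)-U(y)|^2dx\Big).
\]
Now integrate in $y$ and use $\int\eta^m(1+|z|^2)\,dz<\infty$. This proves \eqref{gap}.

\smallskip\noindent\emph{Step 2: a representation formula.} For fixed $y$, equation \eqref{whole} reads
\[
u_t-\kappa(y,t)\Delta_xu=\Delta_xW-\nabla\cdot F+\sigma.
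\]
The diffusion coefficient here depends only on time. Put $A=\int_t^{t'}\kappa(y,\tau)\,d\tau$ and test with $(\nabla\Gamma_j)(y-x,A)$. For a.e.\ $(y,t')$ this gives
\begin{align*}
\nabla P_ju^m(y,t')={}&I_j(y,t')+\int\nabla\Gamma_j(y-x,0)\,W(x,y,t')\,dx\\
&+\kappa(y,t')\iint_{t<t'}\Big[\nabla\Delta\Gamma_j(y-x,A)\,W(x,y,t)\,dxdt+\nabla\Gamma_j(y-x,A)\,d\sigma(x,t)\Big],
\end{align*}
where
\[
I_j(y,t')=-\iint_{t<t'}\kappa(y,t')\,D^2\Gamma_j(y-x,A)\,F(x,t)\,dxdt .
\]
Because $\partial_{t'}A=\kappa(y,t')$, we have
\begin{equation}\label{clock}
\int_t^T\kappa(y,t')\,e^{-cA/h^2}\,dt'\le h^2/c .
\end{equation}
By \eqref{kernel}, \eqref{gap} and \eqref{clock},
\[
\|\nabla P_ju^m-I_j\|_{L^1(B\times(0,T))}\le C(h^{2s-1}+h).
\]
This is summable in $j$, since $s>\frac12$.

\smallskip\noindent\emph{Step 3: freezing the coefficient at the source.} Let $\kappa_0=m\,u(x,t)^{m-1}$ where $u>0$; recall that $F=0$ elsewhere. Define $I_j^0$ like $I_j$, with $\kappa(y,t')$ replaced by $\kappa_0$ and $A$ replaced by $\kappa_0(t'-t)$. Then
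\[
\|I_j-I_j^0\|_{L^1(B\times(0,T))}\le\int|F(x,t)|\,\Theta\,d\pi,
\]
where $\Theta(x,y,t)\,\eta_h(y-x)$ is the integral over $t'\in(t,T)$ of the absolute difference of the two kernels. By \eqref{kernel} and \eqref{clock}, $\Theta\le C$.

Let $\varepsilon=\frac1{8(m+6)}$ and let $h$ be small. Call $(x,y,t)$ \emph{good} if
\begin{enumerate}[(a)]
\item $h^\varepsilon\le u(x,t)\le h^{-\varepsilon}$;
\item $|\tilde u(y,t)-u(x,t)|\le h^{2\varepsilon}$;
\item the variation of $\bar u(y,\cdot)$ on $[t,t+h^{7/4}]\cap[0,T)$ is at most $h^{2\varepsilon}$.
\end{enumerate}
At a good point, both $\kappa(y,t')/\kappa_0$ and $A/(\kappa_0(t'-t))$ equal $1+O(h^\varepsilon)$ for $t'\le t+h^{7/4}$. By \eqref{kernel} and $\partial_\tau\Gamma_j=\Delta\Gamma_j$, these times contribute at most $Ch^\varepsilon$ to $\Theta$. Since $\kappa_0\ge ch^{1/8}$, later times contribute at most $C\exp(-ch^{-1/8})$. Hence $\Theta\le Ch^\varepsilon$ at good points.

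By \eqref{Kp}, the integral of $|F|$ over the set where (a) fails is at most $Ch^{\varepsilon(p-1)}$. If (a) holds and (b) fails, then $\cB(u,\tilde u)\ge ch^{(m+6)\varepsilon}=ch^{1/8}$ by \eqref{breg}. By \eqref{gap}, this set has $\pi$-measure at most $Ch^{7/8}$.

To treat (c), note that
\[
\partial_t\bar u=(\Delta\eta_h)*u^m-\nabla\eta_h*F+\eta_h*\sigma,\qquad\|\delta_zu^m\|_1\le2\|U\|_2\|\delta_zU\|_2\le C|z|^s.
\]
Since $\int\Delta\eta_h=0$, the measure $\partial_t\bar u$ has total variation at most $Ch^{-3/2}$. Hence (c) fails on a set of $\pi$-measure at most $Ch^{7/4-3/2-2\varepsilon}\le Ch^{1/8}$.

On the last two sets we use H\"older's inequality and $F\in L^p$. Altogether, $\|I_j-I_j^0\|_{L^1(B\times(0,T))}$ is bounded by a constant times a positive power of $h$, and so is summable.

\smallskip\noindent\emph{Step 4: summing the frozen terms.} For a constant $\kappa>0$, let $\mathcal T_\kappa$ be the space-time Fourier multiplier with symbol $\kappa\,\xi\otimes\xi/(i\omega+\kappa|\xi|^2)$. The symbol of $\kappa\partial_\kappa\mathcal T_\kappa$ is this symbol multiplied by $i\omega/(i\omega+\kappa|\xi|^2)$. Recall the $L^p$ estimate for the heat operator \cite[Chapter~IV]{LSU},
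\[
\|f_t\|_{L^p(\R^{d+1})}+\|D^2f\|_{L^p(\R^{d+1})}\le C\|f_t-\Delta f\|_{L^p(\R^{d+1})}.
\]
After rescaling time, it shows that both operators are bounded on $L^p(\R^{d+1})$ uniformly in $\kappa$.

Let $\mathcal S_\lambda$ denote $\kappa\partial_\kappa\mathcal T_\kappa$ evaluated at $\kappa=m\lambda^{m-1}$. Apply the fundamental theorem of calculus to the kernel of $I_j^0$, between $\lambda=1$ and $\lambda=u(x,t)$. This gives $I_j^0=P_jZ$, where
\[
Z=\mathcal T_mF+(m-1)\int_1^\infty\mathcal S_\lambda(F\one_{\{u>\lambda\}})\frac{d\lambda}\lambda-(m-1)\int_0^1\mathcal S_\lambda(F\one_{\{u<\lambda\}})\frac{d\lambda}\lambda .
\]
By \eqref{Kp}, $\|F\one_{\{u>\lambda\}}\|_p\le K\lambda^{1-p}$ and $\|F\one_{\{u<\lambda\}}\|_p\le K\lambda$. Thus $Z\in L^p$, and $\sum_jI_j^0$ converges in $L^p$. Together with Steps~2 and~3, this completes the proof.
\end{proof}

\subsection{Estimates on the borderline and on the scaling line}

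In this subsection $u$ is a regular solution, $q_1,q_2\ge2$, and $k$ ranges over $2^{\mathbb Z}$. Constants may also depend on $\|V\|_{L^{q_1,q_2}_{x,t}}$. Let $\ell_k(s)=\min\{\log2,\log_+(s/k)\}$, and define the following functions of time:
\begin{gather*}
y_k=\int\!\!\int_0^u\ell_k(s)\,dsdx,\qquad e_k=\int_{\{k<u<2k\}}|\nabla U|^2dx,\qquad b_k=\|V\|_{L^{q_1}(\{k<u<2k\})},\\
n_k=k\,|\{u>k\}|,\qquad N_k=\sum_{j\ge0}n_{2^jk}.
\end{gather*}
Directly from the definitions,
\begin{equation}\label{yk}
n_k\le N_k\le2M,\qquad0\le y_k\le2N_k,\qquad y_k-y_{2k}\ge c\,n_{2k}.
\end{equation}
Testing with $\ell_k(u)$ and using the inequalities of Young and H\"older gives
\begin{equation}\label{level}
y_k'+c\,e_k\le Ck^{1-m+2/q_1}\,n_k^{1-2/q_1}b_k^2+\int\mu(x,t)\,dx.
\end{equation}
In particular, $E_k:=\int_0^Te_k\,dt\le C(1+k^{2-m})$ for every $k$.

Let $\beta>0$ with $\beta\ge1-\frac2d$. Sobolev's inequality gives
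\[
\|f\|^2_{L^{2/\beta}}\le C|\{f\ne0\}|^{\beta-1+2/d}\|\nabla f\|_{L^2}^2.
\]
Applied to the truncation of $U$ between $k^{m/2}$ and $(2k)^{m/2}$, it yields
\begin{equation}\label{sob}
n_{2k}^\beta\le Ck^{-(a+1)/d}e_k .
\end{equation}

\begin{lemma}\label{L:border}
Let $2\le q_1,q_2<\infty$, $d/q_1=a/q_2'$ and $q_2'\ge m$. Then $\|\nabla u^m\|_1+\|u\|_{L^{q_1',q_2'}_{x,t}}\le C$.
\end{lemma}

\begin{proof}
Put $\gamma=\min\{1,q_2'/q_1'\}$. We have $q_2'/q_1'=q_2'-\frac ad\ge1-\frac1d$ and $q_2'/q_1'>\frac12$. Hence $\beta=2\gamma-1$ is admissible in \eqref{sob}. Define
\[
z_k=k^{a/d}N_k^\gamma,\qquad Z=\int_0^T\sum_{k\ge1}z_k\,dt,\qquad D=\int_0^T\sum_{k\ge1}k^{-1/d}n_{2k}^{1-\gamma}(e_k+e_{2k})\,dt .
\]
These are finite because $u$ is bounded. Since $\gamma\le1$ and $a>0$, we have $\sum_{k\ge1} z_k\le C\sum_{k\ge1} k^{a/d}n_k^\gamma$. So \eqref{sob} gives $Z\le C(1+D)$.

Add \eqref{level} for $k$ and $2k$, multiply by $k^{-1/d}(y_k+y_{2k})^{1-\gamma}$, integrate in time, and sum over $k\ge1$. The time derivative contributes a nonnegative term. By \eqref{yk},
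\[
D\le C+C\int_0^T\sum_{k\ge1}k^{2/q_1-a/d}N_k^{1-\gamma}n_k^{1-2/q_1}(b_k^2+b_{2k}^2)\,dt .
\]
Let $\varepsilon=(\frac2{q_2}-\frac2{q_1})_+$. Then $\varepsilon\le1-\frac2{q_1}$, and
\[
\frac2{q_1}-\frac ad=\frac ad\Big(1-\frac2{q_2}\Big),\qquad2-\gamma-\frac2{q_1}=\gamma\Big(1-\frac2{q_2}\Big)+\varepsilon .
\]
Each summand is therefore at most $z_k^{1-2/q_2}n_k^\varepsilon(b_k^2+b_{2k}^2)$. We also have
\[
\sum_{k\ge1} n_k\le2M,\qquad\sum_k b_k^{q_1}\le\|V(t)\|_{L^{q_1}}^{q_1},\qquad\Big(1-\frac2{q_2}\Big)+\varepsilon+\frac2{q_1}\ge1.
\]
H\"older's inequality in $k$ and then in $t$ gives $D\le C+CZ^{1-2/q_2}$. As $q_2<\infty$, we conclude that $Z+D\le C$.

Finally,
\[
\int_{\{2k<u<4k\}}|\nabla u^m|\le C\big(k^{a/d}n_{2k}^\gamma\big)^{1/2}\big(k^{-1/d}n_{2k}^{1-\gamma}e_{2k}\big)^{1/2},
\]
so the levels $u>2$ contribute at most $C\sqrt{ZD}$ to $\|\nabla u^m\|_1$. The remaining levels contribute at most $C\sum_{k\le1}(k^mE_k)^{1/2}\le C$. Sobolev's inequality now bounds $u$ in $L^m_tL^{md/(d-1)}_x$. Interpolation with $L^\infty_tL^1_x$, with weight $m/q_2'$, gives the bound in $L^{q_1',q_2'}_{x,t}$.
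\end{proof}

\begin{lemma}\label{L:crit}
Under the hypotheses of Theorem~\ref{T:energy}, $\sup_kE_k\le C$. If $m<1$ and $(q_1,q_2)=(d/a,\infty)$, then also
\begin{equation}\label{endpt}
\|\nabla u^m\|_1\le C,\qquad\iint_{\{u>k\}}u|V|\le Ck^{-1/d}\quad\text{for }k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We have $md-2(a+1-m)=(d-2)(2-m)$. So the hypotheses imply $q_1\ge2$, and $q_1>2$ if $m<2$. Since $m\le2$, we already know that $E_k\le C$ for $k\le1$.

Define $\lambda$ by $1-m+\frac2{q_1}=\lambda\,\frac{a+1}d$. The first inequality in \eqref{crit} says that $\lambda\le1-\frac2{q_2}$. The last says that $1-\frac2{q_1}\ge\lambda(1-\frac2d)$.

If $\lambda\le0$, then \eqref{level} bounds $E_k$ for $k\ge1$ at once. If $0<\lambda<1$, then $m<2$, and we use \eqref{sob} with $\beta=(1-\frac2{q_1})/\lambda$. Now \eqref{level} gives
\[
E_{2k}\le C+C\int_0^T\|V(t)\|_{L^{q_1}}^2e_k^\lambda\,dt\le C+CE_k^\lambda,
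\]
and so $(E_k)$ is bounded.

It remains to treat $\lambda=1$. This forces $(q_1,q_2)=(d/a,\infty)$ and, by the hypotheses, $m<1$. Then $1-\frac2{q_1}>1-\frac2d$, so \eqref{level} and \eqref{sob} give, for some $\varepsilon>0$,
\[
y_{2k}'+c\,e_{2k}\le Cn_{2k}^\varepsilon e_k+\int\mu(x,t)\,dx .
\]
Multiply by $\exp(\Lambda y_{2k})$, which by \eqref{yk} is at most $\exp(\Lambda y_k-c\Lambda n_{2k})$. For $\tilde E_k=\int_0^T\exp(\Lambda y_k)\,e_k\,dt$ we obtain
\[
\tilde E_{2k}\le C(\Lambda)+C\,\tilde E_k\,\sup_{n>0}n^\varepsilon\exp(-c\Lambda n)\le C(\Lambda)+\tfrac12\tilde E_k,
\]
provided that $\Lambda$ is large. Again $(E_k)$ is bounded.

In this last case, $\iint_{\{k<u<2k\}}|\nabla u^m|\le Ck^{m/2}\min\{1,k^{-1/2}\}$, which is summable because $m<1$. Also, \eqref{sob} with $\beta=1-\frac ad$ gives
\[
\int_{\{k<u\le2k\}}u|V|\le Ck^{a/d}n_k^{1-a/d}\le Ck^{-1/d}e_{k/2}.
\]
This proves \eqref{endpt}.
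\end{proof}

\section{Existence of weak solutions}\label{S:exist}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
We first reduce \eqref{equal} to two cases. If $q_2'<m$, then $q_1=dm/a\ge2$ forces $m<2$, and we may lower $q_2$ to $m'>2$. After this reduction, either Lemma~\ref{L:border} applies, or $m<1$ and $(q_1,q_2)=(d/a,\infty)$.

Exhaust $\Omega$ by smooth domains $\Omega_n$. By cutting off and mollifying, choose $V_n,\mu_n\in C_c^\infty(\Omega_n\times(0,T))$ with the following properties. The functions $\mu_n\ge0$ have mass at most $M$ and converge narrowly to $\mu$. The fields $V_n$ satisfy $\|V_n\|_{L^{q_1,q_2}_{x,t}}\le\|V\|_{L^{q_1,q_2}_{x,t}}$. They converge to $V$ a.e.\ and in $L^1$, and in $L^{q_1,q_2}_{x,t}$ if both exponents are finite. Let $u_n$ be the regular solution in $\Omega_n$, and let $\nu_n$ be its boundary measure from Lemma~\ref{L:ext}.

In every case, $(u_nV_n)$ is bounded in $L^1$ and uniformly integrable. Under \eqref{strict} this follows from Lemma~\ref{L:close}. Under \eqref{equal} it follows from \eqref{endpt}, or from Lemma~\ref{L:border} together with the strong convergence of $V_n$.

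By Proposition~\ref{P:frac}(i), $u_n^{m/2}$ is bounded in $L^2_tH^{1/4}_x$ and $u_n$ is bounded in $L^{m+1/d}$. Since $m+\frac1d>\max\{1,m\}$, both $u_n$ and $u_n^m$ are uniformly integrable. It follows that $\|\delta_zu_n\|_1\to0$ as $z\to0$, uniformly in $n$. By \eqref{whole}, each fixed spatial mollification of $u_n$ is bounded in $BV(\R^d\times(0,T))$. Hence $(u_n)$ is precompact in $L^1$.

Along a subsequence, $u_n\to u$ a.e., and by Vitali's theorem
\[
u_n\to u,\qquad u_n^m\to u^m,\qquad u_nV_n\to uV\qquad\text{in }L^1 .
\]
We may also assume that $\nu_n$ converges weakly to a measure $\nu$, which is carried by $\partial\Omega\times[0,T]$. So $u$ satisfies \eqref{whole} with $\sigma=\mu-\nu$. It only remains to show that $u^m\in L^1_tW^{1,1}_x$.

Under \eqref{strict}, the bounds in Lemma~\ref{L:close} and Proposition~\ref{P:frac}(ii) pass to the limit, and Proposition~\ref{P:grad} applies to $u$.

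Under \eqref{equal}, let
\[
v_{n,k}=\min\{(u_n^m-k^m)_+,\ (2k)^m-k^m\},\qquad k\in2^{\mathbb Z}.
\]
For fixed $k$ these functions are bounded in $L^2_tH^1_x$, by \eqref{level}. Moreover, $\sum_k\|\nabla v_{n,k}\|_1=\|\nabla u_n^m\|_1\le C$. By lower semicontinuity, the corresponding truncations $v_k$ of $u^m$ belong to $L^2_tH^1_x$ and satisfy $\sum_k\|\nabla v_k\|_1\le C$. Since $u^m=\sum_kv_k$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:energy}]
The hypotheses imply \eqref{strict}, except when $m<1$ and $(q_1,q_2)=(d/a,\infty)$, where \eqref{equal} holds. Estimate \eqref{dyadic} follows from Lemma~\ref{L:crit} and lower semicontinuity.

Now let $\partial\Omega$ be Lipschitz. It suffices to take $1\le\alpha<2$. Since $|\{u>k\}|\le MT/k$, \eqref{dyadic} and H\"older's inequality give $\iint_{\{u>2\}}|\nabla U|^\alpha\le C$.

For $k\le1$, put $\Sigma_k=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<k^{1/8}\}$. Choose $\zeta_k\in C_c^\infty(\Omega)$ with $0\le\zeta_k\le1$, with $\zeta_k=1$ on $\Omega\setminus\Sigma_k$, and with $|D^l\zeta_k|\le Ck^{-l/8}$ for $l=1,2$. For large $n$, test the equation for $u_n$ with $\zeta_k(\ell_k(u_n)-\log2)$. This function is nonpositive and vanishes where $u_n\ge2k$. Hence the source term has a favorable sign, and the time derivative contributes at most $Ck$. The terms containing $\nabla\zeta_k$ are at most $Ck^{m-1/4}+Ck^{7/8}$, after an integration by parts in the diffusion term. Since $\frac12<m\le2$, we obtain
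\[
\iint_{\{k<u_n<2k\}}\zeta_k|\nabla u_n^{m/2}|^2\le Ck^{1/4}+C\iint_{\{k<u_n<2k\}}|V_n|^2 .
\]
Sum over finitely many $k$ and let $n\to\infty$. This yields
\[
\sum_{k\le1}\iint_{\{k<u<2k\}}\zeta_k|\nabla U|^2\le C.
\]
By \eqref{dyadic}, the strips $\Sigma_k$ contribute at most $C\sum_{k\le1}|\Sigma_k|^{1-\alpha/2}$ to $\iint|\nabla U|^\alpha$. This sum is finite because $|\Sigma_k|\le Ck^{1/8}$.
\end{proof}

\section{Sharpness of the drift condition}\label{S:sharp}

In this section we prove Theorem~\ref{T:non}. No uniqueness is assumed, so the arguments must apply to an arbitrary weak solution. We may suppose that $\overline B_{2r_0}\subset\Omega$, and we fix $t_0\in(0,T)$. All drifts will be supported in $B_{r_0}$, so Lemma~\ref{L:ext} applies. We use Hardy's inequality
\begin{equation}\label{hardy}
(d-1)\int\frac{u^m}{|x|}\le\int|\nabla u^m| .
\end{equation}

\subsection{The range $m\le1$}

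The drift and the test function below are those of Krylov's linear example \cite[Example~2.1]{Kr}.

If $a<0$, let $\beta=\gamma=0$. If $a\ge0$ and $d/q_1>a/q_2'$, choose $\beta\in[0,1/q_2)$, or $\beta=0$ if $q_2=\infty$, and then choose $\gamma\ne a$ so that
\[
a(1-\beta)<\gamma<d/q_1.
\]
For a large constant $K$, put
\[
\mu=\delta_{(0,t_0)},\qquad V=-K(t-t_0)^{-\beta}|x|^{-\gamma}\frac x{|x|}\,\one_{\{|x|<r_0,\ t>t_0\}}\in L^{q_1,q_2}_{x,t}.
\]

Suppose that $u$ is a weak solution. By Lemma~\ref{L:ext}, $u=0$ for $t<t_0$ and $\int u(t)\le1$. Since the fluxes are integrable, $\int_{B_{r_0}}u(t)\ge\frac12$ for $t>t_0$ close to $t_0$. Test with a nonnegative function that is supported in $B_{2r_0}$, is smooth away from the origin, and equals $|x|^{1+\gamma}$ on $B_{r_0}$. For small $\tau$ we get
\begin{equation}\label{moment}
K\tau^{1-\beta}\le C\int_{t_0}^{t_0+\tau}\!\!\int_{B_{2r_0}}u^m|x|^{\gamma-1}dxdt,
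\end{equation}
with $C$ independent of $K$.

If $\gamma>a$, H\"older's inequality bounds the right side by $C\tau$. This is impossible for large $K$.

If $\gamma<a$, then $\beta>0$. Use \eqref{hardy} on $B_r$ and H\"older's inequality outside $B_r$. The right side of \eqref{moment} is then at most
\[
Cr^\gamma\|\nabla u^m\|_1+C\tau r^{\gamma-a}.
\]
Take $r=\tau^{\beta/(a-\gamma)}$. For large $K$ the second term is absorbed, and we are left with
\[
\tau^{1-\beta}\le C\tau^{\beta\gamma/(a-\gamma)}\|\nabla u^m\|_1.
\]
But $\gamma>a(1-\beta)$ means that $\beta\gamma/(a-\gamma)>1-\beta$, so this fails as $\tau\to0$. This proves (ii), and also (i) for $m\le1$.

\subsection{The range $m>1$}

Here the mass no longer controls $u^m$. We use \eqref{ABP} to show that a strong inward drift traps the mass of any weak solution, for an arbitrarily long time.

\begin{lemma}\label{L:trap}
Let $m>1$ and $l\ge1$. Let $N\ge al+1$ be an integer, and put $B=B_{4N+1}$. For all sufficiently large $\Lambda$ and all $S>0$, the following holds. Suppose that $u\ge0$, that $u^m\in L^1(0,S;W^{1,1}(B))$, and that $u$ solves the equation in $B\times(0,S)$ with drift $-\Lambda x/|x|$ and no source. If
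\[
u(0+)\ge\delta_0,\qquad\int_Bu(t)\le2\quad\text{for a.e. }t,\qquad\int_0^S\!\!\int_Bu^m\le\Lambda^l,
\]
then $\int_Bu(t)\ge\frac12$ for a.e.\ $t\in(0,S)$.
\end{lemma}

\begin{proof}
Let $A_i=\{i<|x|<4N+1-i\}$ and $G_i=\int_0^S\int_{A_i}u^m$ for $0\le i\le2N$. The constants below are independent of $\Lambda$ and $S$.

Let $i\le2N-2$. Test with a radially nonincreasing $\zeta\in C_c^\infty(B)$ whose gradient is supported in $A_i$ and has length at least $1$ on $A_{i+1}$. This gives
\begin{equation}\label{trap1}
\Lambda\int_0^S\!\!\int_{A_{i+1}}u\le C(1+G_i).
\end{equation}
Next, let $\chi\in C_c^\infty(A_{i+1})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $A_{i+2}$. Extending by zero for $t<0$, we have
\[
(\chi u)_t-\Delta(\chi u^m)+\nabla\cdot(\chi uV+2u^m\nabla\chi)=u^m\Delta\chi+uV\cdot\nabla\chi+\chi u(0+)\otimes\delta_{t=0}.
\]
So \eqref{ABP} and \eqref{trap1} yield
\[
\int_0^S\!\!\int_{A_{i+2}}u^{m+1/d}\le C(1+G_i).
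\]
Since $m=\frac1a+(1-\frac1a)(m+\frac1d)$, H\"older's inequality now gives
\[
G_{i+2}\le C\Lambda^{-1/a}(1+G_i).
\]
After $N$ steps, $G_{2N}\le C\Lambda^{-1/a}$. Finally, test with a radially nonincreasing function that equals $1$ on $B_{2N}$ and vanishes outside $B_{2N+1}$. The drift term is nonnegative, so $\int_Bu(t)\ge1-CG_{2N}\ge\frac12$.
\end{proof}

Assume that $d/q_1>a\min\{1/q_2',1/m\}$. Then there are $\alpha,\beta,\varepsilon>0$ with
\[
m\alpha+\beta=a,\qquad\alpha+\frac\beta{q_2'}+\varepsilon<\frac d{q_1}.
\]
Fix an integer $l>(2+\alpha)/\varepsilon$, and let $N$ be as in Lemma~\ref{L:trap}. For $n\ge n_0$, with $n_0$ large, put
\[
r_n=2^{-n/\alpha},\qquad M_n=r_n^\alpha=2^{-n},\qquad\tau_n=r_n^\beta,\qquad\Lambda_n=r_n^{-\varepsilon},\qquad t_n=2\sum_{j>n}\tau_j .
\]
The intervals $(t_n,t_n+\tau_n)$ are disjoint and accumulate at $0$. Define $\mu=\sum_nM_n\delta_{(0,t_n)}$ and $V=\sum_nV_n$, where
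\[
V_n=-\Lambda_nM_n^{m-1}r_n^{-a}\,\frac x{|x|}\,\one_{\{|x|<(4N+1)r_n,\ t_n<t<t_n+\tau_n\}} .
\]
The norm of $V_n$ is $Cr_n^{d/q_1-\alpha-\beta/q_2'-\varepsilon}$, so $V\in L^{q_1,q_2}_{x,t}$.

Let $u$ be a weak solution. By Lemma~\ref{L:ext}, its mass is at most $2M_n$ for $t<t_n+\tau_n$. The rescaled function
\[
\hat u(x,t)=M_n^{-1}r_n^d\,u\big(r_nx,\ t_n+M_n^{1-m}r_n^{a+1}t\big)
\]
solves the equation of Lemma~\ref{L:trap} with $\Lambda=\Lambda_n$. For large $n$,
\[
\iint\hat u^m\le M_n^{-1}r_n^{-2}\|u^m\|_1\le\Lambda_n^l .
\]
The lemma therefore applies, and it gives
\[
\iint u|V_n|\ge\tfrac12M_n\tau_n\cdot\Lambda_nM_n^{m-1}r_n^{-a}=\tfrac12\Lambda_n\longrightarrow\infty.
\]
This contradicts $uV\in L^1$ and completes the proof of (i).

\subsection{The endpoint $(d,\infty)$ for $m=1$}

A drift in $L^\infty_tL^d_x$ can be strong at only boundedly many scales at a given time. We therefore let it act at different scales on the gaps of a Cantor set of times.

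Let $\zeta=(1-|x|^2)_+^2$. A direct computation gives $\Delta\zeta\ge-c_0\zeta$ with $c_0=(d+2)^2/2$. Fix an even integer $\lambda>2e^{2c_0}$ and put $r_n=r_0\lambda^{-n}$. We may assume that $t_0+r_0^2<T$.

The only interval of generation $0$ is $[t_0,t_0+r_0^2]$. Cut each interval of generation $n$, which has length $r_n^2$, into $\lambda^2$ equal parts. Starting from the left, call these parts alternately gaps and intervals of generation $n+1$. On the gaps so created, set
\[
V=-\frac{\log\lambda}{r_{n+1}^2}\,x\,\one_{B_{r_n}}(x),
\]
and set $V=0$ at times that lie in no gap. Then $\|V(t)\|_{L^d}\le C\lambda^2\log\lambda$ for all $t$. The intervals of generation $n$ have total length $2^{-n}r_0^2$.

Let $\mu=\delta_{(0,t_0)}$ and suppose that $u$ is a weak solution. Put $Y_r(t)=\int u(x,t)\zeta(x/r)\,dx$. This function is absolutely continuous for $t>t_0$, and $Y_{r_0}(t_0+)\ge1$. Since $V$ points toward the origin,
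\begin{equation}\label{Y1}
Y_r'\ge-c_0r^{-2}Y_r\qquad\text{for fixed }r\le r_0.
\end{equation}
On a gap of length $r_{n+1}^2$, let $r(t)$ decrease exponentially from $r_n$ to $r_{n+1}$. Then $(\partial_t+V\cdot\nabla)\zeta(x/r(t))=0$, and so
\begin{equation}\label{Y2}
\frac d{dt}Y_{r(t)}(t)\ge-c_0r_{n+1}^{-2}\,Y_{r(t)}(t).
\end{equation}

Suppose that $Y_{r_n}\ge e^{-2nc_0}$ at the left end of an interval of generation $n$. By \eqref{Y1}, $Y_{r_n}\ge e^{-(2n+1)c_0}$ throughout that interval. Each of its subintervals of generation $n+1$ is preceded by a gap. So \eqref{Y2} gives $Y_{r_{n+1}}\ge e^{-(2n+2)c_0}$ at the left end of each of them. By induction, these bounds hold for every $n$. Therefore
\[
\iint\frac u{|x|}\ge r_n^{-1}\,e^{-(2n+1)c_0}\,2^{-n}r_0^2=r_0e^{-c_0}\Big(\frac\lambda{2e^{2c_0}}\Big)^n\longrightarrow\infty .
\]
By \eqref{hardy}, this contradicts $\nabla u\in L^1$. This proves (iii) and completes the proof of Theorem~\ref{T:non}. \qed

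\end{document}
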